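# Destruction of very simple trees by a comparison principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fill, Kapur and Panholzer found the limit laws for the cost of cutting down a random very simple tree when a cut in a component of size $n$ costs $n^\alpha$. We give a short real-variable proof of all their limit theorems, one-sided and two-sided, with convergence of all moments. One comparison lemma replaces the singularity analysis. The proof also improves the one-sided error term for $0<\alpha\le 1/2$, and it supplies a term missing from their moment recurrence at $\alpha=1/2$.

## 1. Introduction

### 1.1 The theorems

Let $\Phi(t)=\sum_j\phi_jt^j$ be one of
$$e^{bt},\qquad (1+bt)^d,\qquad (1-bt)^{-r}\qquad (b,r>0;\ d=2,3,\dots).$$
Give a rooted ordered tree the weight $\prod_v\phi_{\deg v}$, where $\deg v$ is the number of children of $v$. Choose a tree with $n$ vertices with probability proportional to its weight. These are the *very simple* families, as classified by Panholzer [15] and listed in [10, Table 1]. They include Cayley, $d$-ary and plane trees. Let $\tau>0$ solve $\tau\Phi'(\tau)=\Phi(\tau)$, and put $\sigma^2=\tau^2\Phi''(\tau)/\Phi(\tau)$.

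Cut a uniformly random edge, at cost $n^\alpha$. In *one-sided* destruction we continue recursively on the piece containing the root, and the total cost is $Y_n$. In *two-sided* destruction we continue on both pieces, and the total cost is $X_n$. As in [10], $X_1=Y_1=1$. Throughout,
$$\beta=\alpha+\tfrac12,\qquad \kappa=\frac{\sigma}{\sqrt{2\pi}},\qquad g(\gamma)=\frac{\Gamma(\gamma)}{\sqrt2\,\Gamma(\gamma+\frac12)}.$$
For $\gamma>0$ we have $g(\gamma)=B(\gamma,\frac12)/\sqrt{2\pi}$, so $g$ is positive and decreasing there.

**Theorem 1 (one-sided).** *Let $\alpha\ge0$. Put $\lambda_n=1$ if $\alpha>0$, and $\lambda_n=1+\ln n$ if $\alpha=0$. For every integer $s\ge1$,*
$$\mathbb E\,Y_n^s=\sigma^sM_s\,n^{s\beta}+O(\lambda_n n^{s\beta-1/2}),\qquad M_s=s!\prod_{j=1}^sg(j\beta).$$
*Moreover, $Y_n/(\sigma n^\beta)$ converges in distribution to the unique law with moments $M_s$. For $\alpha=0$ this is the Rayleigh law, with density $ye^{-y^2/2}$ on $y\ge0$.*

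**Theorem 2 (two-sided).** *Let $\alpha>0$. With the constants $\mu$ and $\delta$ given in (11) and (12), put*
$$W_n=\begin{cases}X_n,&\alpha>\frac12,\\ X_n-\kappa n\ln n-\delta n,&\alpha=\frac12,\\ X_n-\mu n,&\alpha<\frac12.\end{cases}$$
*Then $W_n/(\sigma n^\beta)$ converges in distribution, with all moments, to the unique law whose moments $m_0=1,m_1,m_2,\dots$ are as follows.*

*(a) If $\alpha\ne\frac12$, then $m_1=g(\alpha-\frac12)$, and for $s\ge2$,*
$$m_s=\frac1{4\sqrt\pi}\sum_{j=1}^{s-1}\binom sj\frac{\Gamma(j\beta-\frac12)\,\Gamma((s-j)\beta-\frac12)}{\Gamma(s\beta-\frac12)}\,m_jm_{s-j}+s\,g(s\beta-1)\,m_{s-1}.$$

*(b) If $\alpha=\frac12$, then $m_1=0$, and for $s\ge2$,*
$$m_s=\frac{\Gamma(s-1)}{2\sqrt\pi\,\Gamma(s-\frac12)}\,{\sum}'\binom s{i,j,l}(2\pi)^{-i/2}m_jm_lJ_{ijl}+s\,g(s-1)\,m_{s-1},$$
*where*
$$J_{ijl}=\int_0^1[x\ln x+(1-x)\ln(1-x)]^i\,x^{j-1/2}(1-x)^{l-3/2}\,dx.$$

Here and below, $\sum'$ runs over $i,j,l\ge0$ with $i+j+l=s$ and $j,l<s$.

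### 1.2 Previous work

Apart from the two changes described in §1.3, these are Theorems 4.2, 4.4, 4.6, 4.7 and 5.1 of Fill, Kapur and Panholzer [10]. To my knowledge, theirs is the only previous proof covering the whole statement.

They solve a differential equation for the generating function of each moment. They then apply singularity analysis, including its extensions to polylogarithms and Hadamard products [9]. Integer and half-integer $\alpha$ need separate treatment. The higher two-sided moments for $\alpha\le\frac12$ are only sketched, and uniqueness of the two-sided limit is quoted from [8].

Other methods reach special cases or related statements.

- **One-sided cost, $\alpha=0$.** The problem goes back to Meir and Moon [14]. The Rayleigh limit was proved for very simple trees in [15], and for conditioned Galton–Watson trees by Janson [12]. Addario-Berry, Broutin and Holmgren [1] gave a coupling proof. Haas and Miermont [11] proved a general limit theorem, with moments, for absorption times of non-increasing Markov chains.
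- **Two-sided cost, Cayley trees.** Knuth and Pittel [13] studied the mean. Chassaing and Marchand [5] obtained the limit law for $\alpha=1$ through parking schemes.
- **Scaling limits.** Bertoin and Miermont [4] proved that the rescaled genealogy of the pieces converges to the Brownian tree. This convergence does not by itself give the moments, or the centred limits for $\alpha\le\frac12$.
- **Subtree sizes.** The laws in Theorem 2 also arise for sums of powers of subtree sizes [6, 7, 8].

### 1.3 What is new

The main contribution is the proof. Every moment satisfies a linear recurrence whose coefficients are probabilities. Powers of $n$ solve this recurrence approximately, and positivity controls the error (Lemma 3). This gives every moment in both theorems except $\mathbb EX_n$ for $\alpha\le\frac12$, which we read off from an exact convolution formula.

The outside tools are Lagrange inversion, Stirling's formula, dominated convergence and the method of moments. We use no complex analysis, no limiting tree or process, and no result of [10].

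The statements differ from [10] in two ways.

1. **A better error term.** For $0<\alpha<\frac12$, the relative error in [10, Theorem 5.1] is $O(n^{-\alpha})$, and for $\alpha=\frac12$ it is $O(n^{-1/2+\varepsilon})$. Theorem 1 gives $O(n^{-1/2})$ for every $\alpha>0$.
2. **A correction.** The recurrence printed in [10, Theorem 4.7] lacks the last term of Theorem 2(b). Both recurrences give $m_2=J_{200}/(2\pi^2)>0$, so their values of $m_3$ differ by $3g(2)m_2\neq0$. The extra term comes from the toll $\sqrt n$. This toll is small compared with $n$, but it is always paid, whereas a split into two pieces of order $n$ has probability only of order $n^{-1/2}$.

Several ingredients are known ideas. Testing a recurrence against powers is in the spirit of Roura's master theorem [16]. Bounds like Step 2 of Lemma 3 appear in work on decreasing Markov chains; see Alsmeyer and Marynych [2, §4.2]. The kernel $q$ below describes the tagged fragment of fragmentation theory [3]. Identity (8), which we derive directly, is equivalent to the first-moment case of [10, Remark 3.1].

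### 1.4 Two standard facts

Implied constants never depend on $n$ or on a summation index.

**(R) Riemann sums.** Suppose that $f_n(k)\to f(x)$ whenever $k/n\to x\in(0,1)$. Suppose also that $|f_n(k)|\le C[\frac kn(1-\frac kn)]^{-\rho}$ for some $\rho<1$. Then $\frac1n\sum_{k=1}^{n-1}f_n(k)\to\int_0^1f$. This is dominated convergence for step functions.

**(M) Method of moments.** Suppose that $\mathbb EZ_n^s\to m_s$ for all integers $s\ge1$, and that $|m_s|\le C^ss!$. Then exactly one law has these moments, and $Z_n$ converges to it in distribution.

## 2. The first cut

Replacing $\Phi(t)$ by $\Phi(\tau t)/\Phi(\tau)$ multiplies the weights of all $n$-vertex trees by the same number and leaves $\sigma$ unchanged. So we may assume that
$$\Phi(t)=(1-\theta+\theta t)^{1/\theta},\qquad \sigma^2=1-\theta.$$
Here $\theta=0,\ 1/d,\ -1/r$ in the three cases, and $\theta=0$ means $\Phi(t)=e^{t-1}$. Put
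$$a=\frac{\theta}{1-\theta}>-1,\qquad c=\frac1{\sigma\sqrt{2\pi}}.$$

**Counting.** Let $T_n>0$ be the total weight of the trees with $n$ vertices. The series $T(z)=\sum_nT_nz^n$ satisfies $T=z\Phi(T)$. It is the generating function of the size of a critical Galton–Watson tree, so $T(1)=1$. For fixed real $\xi$ and $n\to\infty$,
$$[z^n](T/z)^\xi=\frac{\xi}{n+\xi}\,[t^n]\Phi(t)^{n+\xi}=\xi c\,n^{-3/2}\bigl(1+O(1/n)\bigr).\tag{1}$$

The first equality is Lagrange inversion, and the second is Stirling's formula. In detail, for $\theta=0$ the coefficient $[t^n]\Phi^{n+\xi}$ is $e^{-n-\xi}(n+\xi)^n/n!$. For $\theta\ne0$ and $N=(n+\xi)/\theta$, of either sign, it is
$$\binom Nn\theta^n(1-\theta)^{N-n}=\sqrt{\frac{N}{2\pi n(N-n)}}\Bigl(1+\frac\xi n\Bigr)^n\Bigl(1-\frac{\xi}{N-n}\Bigr)^{N-n}\bigl(1+O(1/n)\bigr).$$
Both expressions equal $cn^{-1/2}(1+O(1/n))$. Taking $\xi=1$ in (1) gives
$$T_n=c\,n^{-3/2}\bigl(1+O(1/n)\bigr).\tag{2}$$

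**Splitting.** The identity $(1+at)\Phi'=(1+a)\Phi$ says that $(j+1)\phi_{j+1}=(1+a-aj)\phi_j$.

A tree with a marked edge is specified by its root piece $A$, its other piece $A'$, a vertex $v\in A$, and one of the $\deg v+1$ positions at which $A'$ can be attached to $v$. Attaching $A'$ changes the factor $\phi_{\deg v}$ to $\phi_{\deg v+1}$. So if $|A|=k$, the total weight of the marked trees that split into $(A,A')$ is the product of the weights of $A$ and $A'$, multiplied by
$$\sum_{v\in A}(1+a-a\deg v)=(1+a)k-a(k-1)=k+a.$$
Hence, given their sizes, the two pieces are independent random trees of the same family. The size $K$ of the root piece has law
$$p_{n,k}=\frac{(k+a)T_kT_{n-k}}{(n-1)T_n},\qquad 1\le k<n.$$
For $n\ge2$ it follows that
$$Y_n-n^\alpha\overset{d}=Y_K,\qquad X_n-n^\alpha\overset d=X_K+X'_{n-K}.\tag{3}$$
On the right, $(X'_k)$ is an independent copy of $(X_k)$, and $K$ is independent of all the sequences.

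We also use the size-biased law
$$q_{n,k}=\frac kn\,(p_{n,k}+p_{n,n-k}),$$
whose total mass is $\mathbb E[K/n+(n-K)/n]=1$. Define
$$w(x)=x^{-1/2}(1-x)^{-3/2},\qquad\text{so that}\qquad w(x)+w(1-x)=[x(1-x)]^{-3/2}=\frac{w(x)}x.\tag{4}$$
By (2) and (4), each of the kernels $P=p$ and $P=q$ is positive and satisfies
$$P_{n,k}=c\,n^{-3/2}\,w(k/n)\Bigl(1+O\Bigl(\frac1k+\frac1{n-k}\Bigr)\Bigr).\tag{5}$$

## 3. The comparison lemma

For $P\in\{p,q\}$ and a real sequence $(u_n)_{n\ge1}$, write
$$L_Pu_n=u_n-\sum_{k=1}^{n-1}P_{n,k}u_k\qquad(n\ge2).$$

**Lemma 3.** *Let $L=L_p$ or $L=L_q$, let $\gamma>0$, and let $A\in\mathbb R$.*

*(i) If $Lu_n=(A+o(1))\,n^{\gamma-1/2}$, then $u_n=(\sigma g(\gamma)A+o(1))\,n^\gamma$.*

*(ii) If $Lu_n=An^{\gamma-1/2}+O(\ell_nn^{\gamma-1})$ with $\ell_n\ge1$ nondecreasing, then*
$$u_n=\sigma g(\gamma)A\,n^\gamma+O\Bigl(\ell_n\sum_{k\le n}k^{\gamma-3/2}\Bigr).$$

**Proof.** *Step 1: powers are approximate solutions.* We show that
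$$L[n^\gamma]=\frac{n^{\gamma-1/2}}{\sigma g(\gamma)}+O(n^{\gamma-1}).\tag{6}$$
Put $f(x)=(1-x^\gamma)w(x)$ and $y(x)=\min(x,1-x)$. Then $f=O(y^{-1/2})$ and $f'=O(y^{-3/2})$. By (5),
$$n^{1/2-\gamma}L[n^\gamma]=\frac cn\sum_{k=1}^{n-1}f(k/n)+O\Bigl(n^{-2}\sum_{k=1}^{n-1}y(k/n)^{-3/2}\Bigr).$$
The error is $O(n^{-1/2})$, because $\sum k^{-3/2}<\infty$. Replacing each $f(k/n)/n$ by the integral of $f$ over $|x-k/n|\le1/(2n)$ makes an error of the same form. The two omitted end intervals contribute $O(n^{-1/2})$. Finally, $w$ is the derivative of $2\sqrt{x/(1-x)}$, so integration by parts gives
$$c\int_0^1f=2c\gamma\,B(\gamma+\tfrac12,\tfrac12)=\frac1{\sigma g(\gamma)}.$$
This proves (6).

*Step 2: a barrier.* For real $\eta$, let $S_n=\sum_{k\le n}k^{\eta-1}$. Since $S$ is increasing, there is $c_\eta>0$ such that
$$LS_n\ \ge\ \Bigl(\sum_{k\le n/2}P_{n,k}\Bigr)\Bigl(\sum_{n/2<k\le n}k^{\eta-1}\Bigr)\ \ge\ c_\eta\,n^{\eta-1/2}\qquad(n\ge2).$$
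Indeed, the first factor is at least a constant times $n^{-1/2}$. This follows from (5) for large $n$, and from positivity for the remaining $n$.

Now let $\tilde u$ be any sequence, and let $1\le N<n$. Then
$$|L\tilde u_k|\le C\,LS_k\ \text{ for } N<k\le n\quad\Longrightarrow\quad|\tilde u_n|\le \max_{j\le N}|\tilde u_j|+CS_n.\tag{7}$$
To see this, call the maximum $M$. The bound $|\tilde u_k|\le M+CS_k$ is trivial for $k\le N$. For $N<k\le n$ it follows by induction:
$$|\tilde u_k|\le\sum_{j<k}P_{k,j}(M+CS_j)+C\,LS_k=M+CS_k.$$

*Step 3: subtract and compare.* Put $\tilde u_n=u_n-\sigma g(\gamma)An^\gamma$.

In case (i), (6) gives $L\tilde u_n=o(n^{\gamma-1/2})$. Take $\eta=\gamma$. For any $C>0$, however small, (7) applies once $N$ is large enough. Since $S_n=O(n^\gamma)$ and $\gamma>0$, we get $\tilde u_n=o(n^\gamma)$.

In case (ii), (6) gives $L\tilde u_k=O(\ell_nk^{\gamma-1})$ for $2\le k\le n$. Apply (7) with $\eta=\gamma-\frac12$, $N=1$ and $C=O(\ell_n)$. ∎

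## 4. Proof of Theorem 1

By (3),
$$L_p[\mathbb EY_n^s]=\mathbb EY_n^s-\mathbb E(Y_n-n^\alpha)^s.$$

For $s=1$ the right side is $n^{\beta-1/2}$. Lemma 3(ii) with $\ell_n=1$ gives
$$\mathbb EY_n=\sigma g(\beta)n^\beta+O\Bigl(\sum_{k\le n}k^{\alpha-1}\Bigr),$$
and this error is $O(\lambda_nn^{\beta-1/2})$.

Let $s\ge2$, and assume the estimate for all lower moments. Expand the binomial. Since $n^{i\alpha}\,\mathbb EY_n^{s-i}=O(n^{s\beta-i/2})$ for $1\le i\le s$,
$$L_p[\mathbb EY_n^s]=s\,n^\alpha\,\mathbb EY_n^{s-1}+O(n^{s\beta-1})=s\sigma^{s-1}M_{s-1}\,n^{s\beta-1/2}+O(\lambda_nn^{s\beta-1}).$$
Lemma 3(ii), with $\gamma=s\beta\ge1$ and $\ell_n=\lambda_n$, gives the estimate for $s$, because $M_s=s\,g(s\beta)M_{s-1}$.

Since $0<M_s\le g(\beta)^ss!$, fact (M) applies. For $\alpha=0$ the product defining $M_s$ telescopes, and the duplication formula gives
$$M_s=\frac{s!\sqrt\pi}{2^{s/2}\,\Gamma(\frac{s+1}2)}=2^{s/2}\,\Gamma(1+\tfrac s2).$$
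These are the Rayleigh moments. ∎

## 5. The two-sided mean for $\alpha\le\frac12$

**Lemma 4.** *There are constants $\mu$ and $\delta$ such that*
$$\mathbb EX_n=\begin{cases}\mu n+\bigl(\sigma g(\alpha-\frac12)+o(1)\bigr)n^\beta,&0<\alpha<\frac12,\\[2pt] \kappa n\ln n+\delta n+o(n),&\alpha=\frac12.\end{cases}$$

These expansions determine $\mu$ and $\delta$, so they are the centring constants of [10].

**Proof.** *Step 1: an exact formula.* We work with formal power series. Put $D=z\,\frac{d}{dz}$ and
$$F=\sum_nT_n\,\mathbb EX_n\,z^n,\qquad R=\sum_nR_nz^n,\qquad R_n=(n-1)n^\alpha T_n.$$
Multiply the identities $\sum_kp_{n,k}=1$ and $\mathbb EX_n=n^\alpha+\sum_k(p_{n,k}+p_{n,n-k})\mathbb EX_k$ by $(n-1)T_nz^n$, and sum over $n$. This gives
$$(1-T)\,DT=T+aT^2,\qquad D\bigl((1-T)F\bigr)-(1+2aT)F=R.$$
Write $F=V\cdot DT$, where $V=\sum_{k\ge0}v_kz^k$ and $v_0=1$. By the first identity, $(1-T)F=V\cdot(T+aT^2)$. The second identity therefore becomes
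$$(T+aT^2)\,DV=R.\tag{8}$$

*Step 2: the coefficients of $V$.* We have $\sigma^2(1+aT)=\Phi(T)^\theta=(T/z)^\theta$. So (8) says that
$$kv_k=\sigma^2\sum_{j=0}^kG_jR_{k+1-j},\qquad G_j=[z^j](T/z)^{-1-\theta}.$$
By (1), $G_j=O(j^{-3/2})$. Letting $z\uparrow1$ and using $T(1)=1$ gives $\sum_jG_j=1$.

For $j\le k/2$, (2) gives $R_{k+1-j}=ck^{\alpha-1/2}+O((j+1)k^{\alpha-3/2})$. These terms therefore contribute $ck^{\alpha-1/2}+O(k^{\alpha-1})$ to the sum. The terms with $j>k/2$ contribute $O(k^{-3/2}\sum_{i\le k}R_i)=O(k^{\alpha-1})$. Put $\nu=\alpha-\frac12$. Since $\sigma^2c=\kappa$,
$$v_k=\kappa\,k^{\nu-1}+O(k^{\nu-3/2}).\tag{9}$$

*Step 3: summation.* Comparing coefficients in $F=V\cdot DT$ gives
$$\frac{\mathbb EX_n}n=\sum_{k=0}^{n-1}v_k+\sum_{k=1}^{n-1}v_k\Bigl[\frac{(n-k)T_{n-k}}{nT_n}-1\Bigr].$$
With $x=k/n$, the bracket is $(1-x)^{-1/2}\bigl(1+O(\frac1{n-k})\bigr)-1$, by (2). It is $O(x(1-x)^{-1/2})$, because $\frac1{n-k}\le2x$. So (9) and (R) give
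$$\frac{\mathbb EX_n}n=\sum_{k=0}^{n-1}v_k+(\kappa Q+o(1))\,n^\nu,\qquad Q=\int_0^1x^{\nu-1}\bigl((1-x)^{-1/2}-1\bigr)\,dx.\tag{10}$$

Suppose that $\alpha<\frac12$. By (9), the sum in (10) is $\mu+(\kappa/\nu+o(1))n^\nu$, where
$$\mu=\sum_{k\ge0}v_k.\tag{11}$$
Integrating the derivative of $x^\nu(\sqrt{1-x}-1)$ over $(0,1)$ gives $-1=\nu Q-\alpha B(\nu+1,\frac12)$. Hence $\kappa(Q+1/\nu)=\kappa\sqrt\pi\,\Gamma(\nu)/\Gamma(\alpha)=\sigma g(\nu)$, as required.

Suppose that $\alpha=\frac12$. The integrand of $Q$ has primitive $-2\ln(1+\sqrt{1-x})$, so $Q=2\ln2$. Now (9) and (10) give the claim with
$$\delta=1+\sum_{k\ge1}\Bigl(v_k-\frac\kappa k\Bigr)+\kappa(\gamma_{\mathrm E}+2\ln2),\tag{12}$$
where $\gamma_{\mathrm E}$ is Euler's constant. ∎

## 6. Proof of Theorem 2

We treat all $\alpha>0$ together. Put
$$h(x)=\frac{x\ln x+(1-x)\ln(1-x)}{\sqrt{2\pi}}\quad\text{if }\alpha=\tfrac12,\qquad h=0\quad\text{otherwise},$$
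with the convention $h^0=1$. Linear centring terms cancel in (3), so
$$W_n-n^\alpha\overset d=W_K+W'_{n-K}+\sigma n^\beta h(K/n).\tag{13}$$

For $(i,j,l)$ in the range of $\sum'$, define
$$I_{ijl}=\int_0^1h(x)^i\,x^{j\beta}(1-x)^{l\beta}\,w(x)\,dx.$$
Since $i+l\ge1$ and $|h|\le1$, the integrand is bounded in absolute value by
$$\bigl(|h(x)|+(1-x)^\beta\bigr)w(x)=O\bigl([x(1-x)]^{-\rho}\bigr)\quad\text{for some }\rho<1.\tag{14}$$
Here we used $\beta>\frac12$. In particular, the $I_{ijl}$ are bounded uniformly in $i,j,l$.

**Convergence of moments.** Put $U_s(n)=\mathbb EW_n^s$. We prove by induction on $s$ that
$$U_s(n)=(\sigma^sm_s+o(1))\,n^{s\beta},\tag{15}$$
where, whenever $s\beta>1$,
$$m_s=g(s\beta-1)\Bigl[s\,m_{s-1}+\frac1{\sqrt{2\pi}}{\sum}'\binom s{i,j,l}m_jm_lI_{ijl}\Bigr].\tag{16}$$

There are only two cases with $s\beta\le1$. The case $s=0$ is trivial. The case $s=1$, $\alpha\le\frac12$ is Lemma 4, which gives the stated value of $m_1$.

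So let $s\beta>1$, assume (15) for all lower moments, and take $s$th moments in (13). As in Section 4, the left side gives
$$U_s(n)-\bigl(s\sigma^{s-1}m_{s-1}+o(1)\bigr)n^{s\beta-1/2}.$$
The right side gives
$$\sum_kp_{n,k}\bigl(U_s(k)+U_s(n-k)\bigr)+{\sum}'\binom s{i,j,l}\sum_kp_{n,k}\bigl(\sigma n^\beta h(k/n)\bigr)^iU_j(k)\,U_l(n-k).$$
The first sum equals $n\sum_kq_{n,k}\,U_s(k)/k$. To each inner sum in the second term, apply (5), the induction hypothesis and (R), with the domination (14). That inner sum equals
$$\bigl(c\sigma^sm_jm_lI_{ijl}+o(1)\bigr)n^{s\beta-1/2}.$$
Now divide by $n$ and use $c\sigma=1/\sqrt{2\pi}$. Writing $A_s$ for the bracket in (16), we obtain
$$L_q\bigl[U_s(n)/n\bigr]=\bigl(\sigma^{s-1}A_s+o(1)\bigr)\,n^{(s\beta-1)-1/2}.$$
Lemma 3(i) with $\gamma=s\beta-1$ gives (15) and (16).

**The form of the recurrence.** For $\alpha=\frac12$ we have $I_{ijl}=(2\pi)^{-i/2}J_{ijl}$, so (16) is the recurrence in (b).

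For $\alpha\ne\frac12$, only the terms with $i=0$ remain. If $\alpha>\frac12$ and $s=1$ there are no such terms, so $m_1=g(\alpha-\frac12)$. For $s\ge2$, average the terms $(0,j,l)$ and $(0,l,j)$. By (4),
$$\tfrac12(I_{0jl}+I_{0lj})=\tfrac12B(j\beta-\tfrac12,\,l\beta-\tfrac12)=\frac{\Gamma(j\beta-\frac12)\,\Gamma(l\beta-\frac12)}{2\,\Gamma(s\beta-1)}.$$
This turns (16) into the recurrence in (a).

**The moments determine the law.** Put $e_s=|m_s|/s!$. The $I_{ijl}$ are bounded, and $g(s\beta-1)\le g(2\alpha)$ for $s\ge2$. So (16) gives a constant $C$, independent of $s$, such that
$$e_s\le C\Bigl(e_{s-1}+{\sum}'\frac{e_je_l}{i!}\Bigr)\qquad(s\ge2).$$
Let $\Lambda=\max(1,e_1,6C)$, and put $\omega_s=\Lambda^{2s-1}\frac1s\binom{2s-2}{s-1}\ge1$ for $s\ge1$. The Catalan recurrence gives
$$\sum_{j=1}^{s-1}\omega_j\omega_{s-j}=\omega_s/\Lambda\qquad(s\ge2).$$

We show by induction that $e_s\le\omega_s$ for $s\geq 1$. This is clear for $s=1$. For $s\ge2$, use $e_0=1$ and the bound $1/i!\le\omega_i$ for $i\ge1$.

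- The terms of $\sum'$ with exactly one index zero total at most $3\omega_s/\Lambda$.
- The terms with no index zero total at most $\omega_s/\Lambda^2$.
- The only other term of $\sum'$ is $1/s!$. This term and $e_{s-1}$ are each at most $\omega_1\omega_{s-1}\le\omega_s/\Lambda$.

Thus $e_s\le6C\omega_s/\Lambda\le\omega_s$. It follows that $|m_s|\le(4\Lambda^2)^ss!$, and (M) completes the proof. ∎
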